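# Gaussian fluctuations of nonlinear composites in the stochastic homogenization regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the aim of describing sample-to-sample variations in nonlinear composites, we study a strongly monotone quasilinear system with a random, rapidly oscillating law in a bounded domain. We prove that the solution, centered and multiplied by $\varepsilon^{-d/2}$, converges to a Gaussian field. This field solves the linearized homogenized system, driven by a white noise whose covariance depends on the homogenized gradient. The convergence has an algebraic rate. It holds in every dimension $d\ge2$, at any contrast, and without spatial regularity of the law. The proof expands a nonlinear homogenization commutator into independent cell contributions.

**Keywords:** monotone systems, quantitative stochastic homogenization, homogenization commutator, central limit theorem, boundary layer

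## 1 Introduction and context

In many composites the flux is a nonlinear function of the field. Examples are saturating magnetic materials, field-dependent conductors and physically nonlinear elastic solids. When the microstructure is fine, homogenization replaces it by a deterministic effective law.

Two samples of the same material still respond differently to the same load. The difference sets the error bars of the effective model and carries information on the microstructure. Its limit distribution is well understood for linear laws. The purpose of this paper is to identify it for nonlinear laws.

### 1.1 State of the art

For linear equations, variance estimates go back to Naddaf and Spencer [1] and to Gloria and Otto [2]. Gaussian limits were then obtained for effective conductances [3, 4], for solutions [5] and for correctors [6]. Duerinckx, Gloria and Otto [7, 8] showed that one quantity, the homogenization commutator, drives all these fluctuations. Garnier, Giovangigli, Goepfert and Millien [9] brought this structure to wave scattering by a bounded sample. Boundary regularity for random linear operators is studied in [10].

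For nonlinear equations, the qualitative theory is due to Dal Maso and Modica [11]. Armstrong and Smart [12] and Armstrong and Mourrat [13] proved algebraic rates, together with large-scale regularity in the spirit of Avellaneda and Lin [14]. Armstrong, Ferguson and Kuusi [15] showed that homogenization commutes with linearization. Optimal rates were obtained by Fischer and Neukamm [16], and by Clozeau and Gloria [17] for laws with superlinear growth.

These nonlinear results bound the size of the homogenization error, and [17] leaves the theory of fluctuations to later work. To our knowledge, no limit distribution is known for quasilinear divergence-form equations in dimension $d\ge2$, even for scalar equations without a boundary.

### 1.2 Main contribution

We settle this question for strongly monotone Lipschitz laws with Hölder derivative that are local functions of independent variables (Theorem 9 and Corollary 10). Systems and Dirichlet conditions are included. The homogenized solution is assumed to have a Hölder gradient, which is automatic for scalar equations with smooth data.

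The strategy is taken from [9]. One writes a Lippmann–Schwinger equation for the homogenized operator, with the commutator as its source. One then bounds the variance of a remainder whose sensitivity to the medium contains two-scale errors as factors, giving up a boundary layer.

Three difficulties are specific to the nonlinear problem. Correctors cannot be superposed. The linearized coefficient is neither stationary nor local. Finally, homogenized systems have no general regularity theory. We therefore compare the commutator with independent cell problems, and we propagate the two-scale error down to almost microscopic scales by linearizing around the given homogenized solution. Our rate is not optimal, and the superlinear laws of [17] are not covered.

The plan is as follows:

- Section 2 describes the medium and the probabilistic tools.
- Section 3 gives local two-scale estimates for the solution and for an adjoint problem (Proposition 8).
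- Section 4 states and proves the main result.
- Section 5 shows on an example that the limit is not trivial.

## 2 Presentation of the model

Let $d\ge2$, $m\ge1$ and $\mathbb M:=\mathbb R^{m\times d}$. Let $D\subset\mathbb R^d$ be a bounded $C^{1,1}$ domain. Given $f\in H^{-1}(D)^m$ and $u^{bd}\in H^1(D)^m$, let $u_\varepsilon$ be the unique solution of
$$-\nabla\cdot A(x/\varepsilon,\nabla u_\varepsilon)=f\ \text{ in }D,\qquad u_\varepsilon-u^{bd}\in H^1_0(D)^m. \tag{1}$$

### 2.1 Description of the constitutive law

Fix $\lambda,\gamma\in(0,1]$.

**Definition 1 (Admissible law).** A map $M:\mathbb R^d\times\mathbb M\to\mathbb M$, measurable in $x$ and $C^1$ in $\xi$, is admissible if $M(x,0)=0$ and
$$(M(x,\xi)-M(x,\eta))\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^2,\qquad |M(x,\xi)-M(x,\eta)|\le\lambda^{-1}|\xi-\eta|, \tag{2}$$
$$|DM(x,\xi)-DM(x,\eta)|\le\lambda^{-1}|\xi-\eta|^\gamma .$$
A field $b(x)$ of linear maps of $\mathbb M$ is *elliptic* if $b(x)\xi$ satisfies (2) with $\lambda^3$ in place of $\lambda$.

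For fields $P,P'$ we write $M(P):=M(\cdot,P(\cdot))$ and
$$DM[P,P']:=\int_0^1DM(P+t(P'-P))\,dt .$$
This secant field is elliptic, and $M(P')-M(P)=DM[P,P'](P'-P)$. Solutions and differences of solutions therefore solve linear systems. The Caccioppoli and Meyers estimates of Appendix A apply to them, and $q>2$ denotes the Meyers exponent fixed there.

### 2.2 Stochastic setting

**Hypothesis 1 (Local dependence).** There are i.i.d. variables $(\omega_z)_{z\in\mathbb Z^d}$ in a Polish space and a measurable map $\mathfrak a$ such that
$$A(x,\xi)=\mathfrak a\big(x-z,(\omega_{z+y})_{|y|_\infty\le1},\xi\big)\quad\text{for }x\in z+[0,1)^d,$$
and $A$ is admissible for every $\omega$.

Changing $\omega_z$ thus changes $A$ only in $K_z:=z+[-1,2)^d$. After a change of units, this covers random checkerboards and bounded inclusions centered on a Poisson process or on a Matérn process of type I or II.

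**Proposition 1 (Concentration [18, Theorems 6.7 and 15.5]).** *Let $X$ be a bounded real function of finitely many $\omega_z$. Let $\delta_zX$ be its increment when $\omega_z$ is replaced by $\omega_z'$.*

*(a) If $\sum_z\sup_{\omega_z'}|\delta_zX|^2\le v$ for a constant $v$, then $\mathbb P(|X-\mathbb EX|>t)\le2e^{-t^2/(2v)}$.*

*(b) If $\omega'$ is an independent copy of $\omega$ and $p\ge2$, then $\mathbb E|X-\mathbb EX|^p\le C_p\,\mathbb E\big(\sum_z|\delta_zX|^2\big)^{p/2}$.*

We write $\langle G\rangle_S$ for the average of $G$ over $S$, and
$$\|G\|_{p,S}:=\langle|G|^p\rangle_S^{1/p},\qquad \|G\|_S:=\|G\|_{2,S},\qquad E(U;x,r):=r^{-1}\inf_{c\in\mathbb R^m}\|U-c\|_{B_r(x)} .$$
Constants in $\lesssim$ depend only on the fixed data and on the constants and exponents in the hypotheses of each statement. They do not depend on the scales, on $\omega$, or on the law of $\omega_0$.

Set $\gamma_1:=\gamma(1-2/q)$. Since $DM$ is bounded, Hölder's inequality gives
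$$\big\|(DM[P',P'']-DM(P))G\big\|_S\lesssim\big(\|P'-P\|_S+\|P''-P\|_S\big)^{\gamma_1}\|G\|_{q,S}, \tag{3}$$
and the same bound holds for the transposed fields.

## 3 Two-scale expansion of the field

In this section the microstructure has size one, and the sample is $D_L:=LD$ with $L:=1/\varepsilon$.

### 3.1 Homogenized problem

**Definition 2 (Cell correctors).** Let $Q=z+[0,n)^d$ be a lattice cube, $M$ an admissible law and $\xi\in\mathbb M$. The corrector $\phi_\xi\in H^1_{per}(Q)^m$ is the mean-zero solution on the torus $Q$ of
$$\nabla\cdot J_\xi=0,\qquad J_\xi:=M(\xi+\nabla\phi_\xi).$$
We set $a_\xi:=DM(\xi+\nabla\phi_\xi)$. The correctors of the linear laws $a_\xi$ and $a_\xi^T$ with slope $e$ are denoted by $\psi_{\xi,e}$ and $\psi^*_{\xi,e}$.

For a field $G$ on $Q$, let $\hat G(k):=\langle Ge^{-2\pi ik\cdot x/n}\rangle_Q$ and $[G]^2:=\sum_{k\in\mathbb Z^d}|\hat G(k)|^2/(1+|k|^2)$. Then $[G]\le\|G\|_Q$, and for $N\ge1$,
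$$[G]\lesssim N^{d/2}\max_{|k|\le N}|\hat G(k)|+N^{-1}\|G\|_Q. \tag{4}$$
The *cell error* relative to a map $\bar M:\mathbb M\to\mathbb M$ is
$$\mathcal E_Q(M,\bar M;\xi):=[\nabla\phi_\xi]+[J_\xi-\bar M(\xi)] .$$
The classical flux corrector $\sigma_{ijk}:=\Delta^{-1}(\partial_kJ_{ij}-\partial_jJ_{ik})$ is skew in $j,k$. It satisfies, for a constant $c\in\mathbb M$,
$$J_\xi=\bar M(\xi)+c+\nabla\cdot\sigma,\qquad |c|+n^{-1}\|(\phi_\xi,\sigma)\|_Q\lesssim\mathcal E_Q(M,\bar M;\xi). \tag{5}$$
Recall that the divergence of a skew tensor is divergence free.

**Lemma 2 (Stability of the cell problem).**

*(a) If two admissible laws agree outside a fraction $t$ of $Q$, their pairs $(\nabla\phi_\xi,J_\xi)$ differ by $O(t^{1/2-1/q}|\xi|)$ in $\|\cdot\|_Q$.*

*(b) For $\|\cdot\|_Q$, the map $\xi\mapsto(\nabla\phi_\xi,J_\xi)$ has the derivative $e\mapsto(\nabla\psi_{\xi,e},a_\xi(e+\nabla\psi_{\xi,e}))$. This derivative is uniformly bounded and uniformly $\gamma_1$-Hölder in $\xi$.*

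*Proof.* Put $P_\xi:=\xi+\nabla\phi_\xi$. The energy and Meyers estimates give $\|P_\xi-P_\eta\|_Q\le\lambda^{-2}|\xi-\eta|$ and $\|P_\xi\|_{q,Q}\lesssim|\xi|$. By monotonicity, the pairs of two laws $M,M'$ differ by $O(\|(M'-M)(P_\xi)\|_Q)$. Hölder's inequality gives (a).

The quotient $t^{-1}(\phi_{\xi+te}-\phi_\xi)$ is the corrector of the linear law $DM[P_\xi,P_{\xi+te}]$ with slope $e$. Apply the same comparison to this law and $a_\xi$, and then to $a_\eta$ and $a_\xi$. Together with (3), this gives (b). ∎

The next proof combines concentration with Meyers' estimate, an idea from [1]. As in [9], one factor of the sensitivity is bounded uniformly and the other is summed.

**Proposition 3 (Homogenized law).** *Let $s:=d(1/2-1/q)<1$ and $\alpha:=s/(2d+4)$. There is a map $A^{hom}:\mathbb M\to\mathbb M$ that vanishes at $0$, satisfies (2) with $\lambda^3$, and has a $\gamma_1$-Hölder derivative, such that for every lattice cube $Q$ of side $n$,*
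$$\mathbb P\big(\mathcal E_Q(A,A^{hom};\xi)>Cn^{-2\alpha}|\xi|\big)\le Ce^{-n^\alpha}. \tag{6}$$

*Proof.* We may assume that $n$ is large. We replace $A$ by the law built from the periodic extension of $(\omega_z)_{z\in Q}$. This changes a fraction $O(1/n)$ of $Q$, which is harmless by Lemma 2(a). Set $\bar A_n(\xi):=\mathbb E\langle J_\xi\rangle_Q$.

*Step 1: concentration.* Let $X:=\langle G_1\cdot\nabla\phi_\xi+G_2\cdot J_\xi\rangle_Q$, where $G_1,G_2$ are deterministic and bounded by one. Let primes denote quantities after a change of $\omega_z$. Then
$$J_\xi'-J_\xi=b\nabla(\phi'_\xi-\phi_\xi)+S,\qquad b:=DA'[P_\xi,P_\xi'],\qquad S:=(A'-A)(P_\xi).$$
If $v$ is the periodic solution of $\nabla\cdot(b^T(G_2+\nabla v)+G_1)=0$, then $\delta_zX=\langle(G_2+\nabla v)\cdot S\rangle_Q$.

The field $S$ is supported in $K_z$ modulo $n$. Meyers' estimate gives $\int_{K_z}|G_2+\nabla v|^2\lesssim n^{2d/q}$. Hence
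$$\sum_z\sup_{\omega_z'}|\delta_zX|^2\lesssim n^{-2d+2d/q}\sum_z\int_{K_z}|P_\xi|^2\lesssim n^{-2s}|\xi|^2 .$$
By stationarity, $\mathbb E\nabla\phi_\xi$ and $\mathbb EJ_\xi$ are $\mathbb Z^d$-periodic. Their Fourier coefficients therefore vanish for $0<|k|<n$. Apply Proposition 1(a) with $t=n^{-s/2}|\xi|$ to each coefficient with $|k|\le N:=n^{2\alpha}$, and use (4). This gives (6) with $\bar A_n$ in place of $A^{hom}$.

*Step 2: convergence of the means.* Let $n\le n'\le2n$, and consider the correctors on $[0,n)^d$ and $[0,n')^d$. Their difference solves a homogeneous linear system in $(1,n-1)^d$. By Caccioppoli's inequality, (5) and Step 1, the two fluxes differ by $O(n^{-2\alpha}|\xi|)$ in mean square on an inner lattice cube of side comparable to $n$.

By stationarity, the expected averages of the fluxes on this cube are $\bar A_n(\xi)$ and $\bar A_{n'}(\xi)$. Summing over dyadic scales gives a limit $A^{hom}$ with $|\bar A_n(\xi)-A^{hom}(\xi)|\lesssim n^{-2\alpha}|\xi|$.

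The stated properties pass to the limit from $\bar A_n$. They follow from Lemma 2 and the identity $\langle J_\xi-J_\eta\rangle_Q\cdot(\xi-\eta)=\langle(J_\xi-J_\eta)\cdot(P_\xi-P_\eta)\rangle_Q$. ∎

Let $u_0$ solve (1) with $A^{hom}$ in place of $A$.

**Hypothesis 2 (Regular homogenized solution).** $u_0\in C^{1,\gamma_0}(\overline D)^m$ for some $\gamma_0\in(0,1)$.

*Remark 1.* For $m=1$ this holds whenever $f$ is bounded and $u^{bd}\in C^{1,1}$ [19]. For systems it holds, for instance, when $f=0$ and $u^{bd}$ is affine. It is a real assumption in general, since smooth uniformly convex systems can have singular solutions [20].

From now on the lower scale $\ell$ is assumed to exceed a large constant.

**Definition 3 (Regular law).** An admissible law $M$ is $(\ell,L)$-regular if
$$\mathcal E_Q(M,A^{hom};\xi)\le n^{-\alpha}(1+|\xi|)$$
for every lattice cube $Q\subset B_{L^2}(0)$ of side $n\in[\ell,L^{3/4}]$ and every $|\xi|\le n^d$.

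The passage to linearized correctors by difference quotients follows an idea of [15].

**Lemma 4 (Linearized and adjoint correctors).** *Let $M$ and $Q$ be as in Definition 3. Let $|\xi|\lesssim1$ and $\bar a:=DA^{hom}(\xi)$. There is $\alpha'>0$ such that*
$$\mathcal E_Q(a_\xi,\bar a;e)+\mathcal E_Q(a_\xi^T,\bar a^T;e)\lesssim n^{-\alpha'}|e| .$$

*Proof.* Let $|e|=1$. By Lemma 2(b), the first error is $O(t^{-1}n^{-\alpha}+t^{\gamma_1})$ for every $t\in(0,1]$. It is thus $O(\tau)$, with $\tau:=n^{-\alpha\gamma_1/2}$.

Let $(e_i)$ be a basis of $\mathbb M$. By (5), $a_\xi(e_i+\nabla\psi_i)=\bar ae_i+c_i+\nabla\cdot\sigma_i$, where $\psi_i:=\psi_{\xi,e_i}$. Put $P^*:=e+\nabla\psi^*_{\xi,e}$ and $J^*:=a_\xi^TP^*$. For a smooth periodic scalar $\zeta$, both $\langle\nabla(\zeta\psi_i)\cdot J^*\rangle_Q$ and $\langle(\nabla\cdot(\zeta\sigma_i))\cdot P^*\rangle_Q$ vanish. Therefore
$$\langle\zeta e_i\cdot(J^*-\bar a^TP^*)\rangle_Q=\langle(\zeta c_i-\sigma_i\nabla\zeta)\cdot P^*+(\psi_i\otimes\nabla\zeta)\cdot J^*\rangle_Q .$$
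Taking exponentials for $\zeta$ gives $|\hat J^*(k)-\bar a^T\hat P^*(k)|\lesssim\tau(1+|k|)$.

For $k\neq0$, the coefficients $\hat J^*(k)$ and $\hat P^*(k)$ are orthogonal, because $J^*$ is divergence free and $P^*$ is a gradient. By ellipticity of $\bar a$, both are $O(\tau|k|)$. We conclude with (4) and $N=\tau^{-2/(d+4)}$. ∎

### 3.2 Two-scale error and boundary layer

Fix $\kappa\in(0,\gamma_0\gamma_1]$, and let $\Omega$ be either $D_L$ or $\mathbb R^d$. A field $F$ on $\Omega$ is *slow* if
$$|F|\lesssim1,\qquad |F(x)-F(y)|\lesssim(|x-y|/L)^\kappa .$$
Let $F$ be slow, let $M$ be admissible, and let $\bar M$ be either $A^{hom}$ or a slow elliptic linear law. We consider $U\in H^1(B_r(x))^m$ such that
$$\nabla\cdot M(F+\nabla U)=\nabla\cdot\bar M(F)\ \text{ in }\Omega\cap B_r(x),\qquad U=0\ \text{ in }B_r(x)\setminus\Omega. \tag{7}$$
Both (1) and its adjoint problem will take this form.

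**Definition 4 (Matching).** Given constants $K\ge1$ and $\beta>0$, we say that $M$ matches $\bar M$ on $B=B_\rho(y)$ if, for every $|\xi|\le\rho^d$, there are $\phi$ and a skew $\sigma$ in $H^1(B)$ with
$$\rho^{-1}\|(\phi,\sigma)\|_B+\|M(\xi+\nabla\phi)-\bar M(y,\xi)-\nabla\cdot\sigma\|_B\le K\rho^{-\beta}(1+|\xi|).$$

**Lemma 5 (Matching of regular laws).** *Let $M$ be $(\ell,L)$-regular, $|y|\lesssim L$ and $\ell\le\rho\lesssim\sqrt L$. The following statements hold with uniform $K$ and $\beta$.*

*(a) $M$ matches $A^{hom}$ on $B_\rho(y)$.*

*(b) Let $|\xi|\lesssim1$ and $\beta_0>0$. Suppose that $p_1,p_2$ satisfy*
$$\nabla\cdot M(\nabla p_i)=\nabla\cdot G_i\ \text{ in }B_{2\rho}(y),\qquad E(p_i-\xi x;y,2\rho)+\|G_i\|_{B_{2\rho}(y)}\lesssim\rho^{-\beta_0}.$$
*Then on $B_\rho(y)$ the field $b:=DM[\nabla p_1,\nabla p_2]$ matches $DA^{hom}(\xi)$, and $b^T$ matches $DA^{hom}(\xi)^T$.*

*Proof.* Take a lattice cube $Q\supset B_{2\rho}(y)$ of side at most $6\rho$. Then (a) follows from (5).

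For (b), Caccioppoli's inequality gives $\|\nabla p_i-\xi-\nabla\phi_\xi\|_{B_\rho(y)}\lesssim\rho^{-\beta_0}+\rho^{-\alpha}$. By (3) and Meyers' estimate on $Q$, the fields
$$(b-a_\xi)(e+\nabla\psi_{\xi,e}),\qquad (b-a_\xi)^T(e+\nabla\psi^*_{\xi,e})$$
are then $O(\rho^{-\beta}|e|)$ in $\|\cdot\|_{B_\rho(y)}$. Lemma 4 and (5) conclude the proof. ∎

We now patch correctors with locally constant slopes, as in [16].

**Proposition 6 (Two-scale error).** *Let $x\in\overline\Omega$, let $r\lesssim L$ be large, and set $\rho:=\sqrt r$ and $O:=\Omega\cap B_{r/2}(x)$. Assume that $M$ matches $\bar M$ on $B_\rho(y)$ whenever $B_{2\rho}(y)\subset O$. Let $U$ solve (7) with $E(U;x,r)\le K$. Let $\bar U\in U+H^1_0(O)^m$ solve*
$$\nabla\cdot\bar M(F+\nabla\bar U)=\nabla\cdot\bar M(F)\quad\text{in }O.$$
*Then there is $\beta'>0$ such that $r^{-1}\|U-\bar U\|_{B_{r/2}(x)}\lesssim r^{-\beta'}$.*

*Proof.* We call a field *small* if its $L^2(O)$ norm is $O(r^{d/2-\beta'})$ for some uniform $\beta'>0$.

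*Step 1: regularity of $\bar U$.* Put $\bar P:=F+\nabla\bar U$, $t:=r^{3/4}$ and $O_t:=\{y\in O:\operatorname{dist}(y,\partial O)>t\}$. Meyers' estimate, applied locally to $U$ and then globally to $\bar U-U$, gives $\int_O|\bar P|^q\lesssim r^d$. The boundary layer $O\setminus O_{4t}$ has volume $O(tr^{d-1})$.

For $|h|\le2\rho$, the function $\bar U(\cdot+h)-\bar U$ solves a linear system in $O_{t/2}$. Its right-hand side is $\nabla\cdot G$ with $|G|\lesssim(\rho/L)^\kappa(1+|\bar P|)$. Its $L^2(O_{t/2})$ norm is $O(\rho r^{d/2})$. Hölder's and Caccioppoli's inequalities therefore give
$$\int_{O\setminus O_{4t}}(1+|\bar P|^2)+\sup_{|h|\le2\rho}\int_{O_t}|\bar P(\cdot+h)-\bar P|^2\lesssim r^{d-2\beta'}. \tag{8}$$

*Step 2: the expansion.* Take a partition of unity $(\chi_k)$ subordinate to balls $B_{\rho/8}(y_k)$, where the $y_k$ form a grid of mesh comparable to $\rho$ and $|\nabla\chi_k|\lesssim1/\rho$. Keep only the indices with $y_k\in O_{2t}$. Then $\chi:=\sum_k\chi_k$ equals one on $O_{3t}$.

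Let $B_k:=B_\rho(y_k)$ and $\xi_k:=\langle\bar P\rangle_{B_k}$. By Jensen's inequality and (8),
$$\rho^d\sum_k(1+|\xi_k|^2)\lesssim r^d,\qquad\sum_k\int_{B_k}|\bar P-\xi_k|^2+\rho^d\sum_{j\sim k}|\xi_j-\xi_k|^2\lesssim r^{d-2\beta'}, \tag{9}$$
where $j\sim k$ means that the supports of $\chi_j$ and $\chi_k$ meet. In particular $|\xi_k|\lesssim\rho^{d/2}$, so Definition 4 provides $(\phi_k,\sigma_k)$ on $B_k$ for the slope $\xi_k$. For $j\sim k$, Caccioppoli's inequality gives
$$\begin{aligned}\|\nabla\phi_k\|_{B_{\rho/4}(y_k)}&\lesssim1+|\xi_k|,\\ \|\nabla\phi_j-\nabla\phi_k\|_{B_{\rho/4}(y_k)}&\lesssim|\xi_j-\xi_k|+\rho^{-\beta}(1+|\xi_j|+|\xi_k|).\end{aligned} \tag{10}$$
Define $\tilde U:=\bar U+\sum_k\chi_k\phi_k$.

*Step 3: the residual.* On the support of $\chi_k$,
$$F+\nabla\tilde U-\xi_k-\nabla\phi_k=(\bar P-\xi_k)+\sum_j\chi_j(\nabla\phi_j-\nabla\phi_k)+\sum_j\phi_j\otimes\nabla\chi_j-(1-\chi)\nabla\phi_k .$$
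The balls $B_k$ that meet $\{\chi\ne1\}$ lie in $O\setminus O_{4t}$. By (8)–(10), the two fields
$$M(F+\nabla\tilde U)-\sum_k\chi_kM(\xi_k+\nabla\phi_k),\qquad \bar M(\bar P)-\sum_k\chi_k\bar M(y_k,\xi_k)$$
are therefore small. So is $\sum_k\sigma_k\nabla\chi_k$. Definition 4 then shows that
$$M(F+\nabla\tilde U)-\bar M(\bar P)-\nabla\cdot\sum_k\chi_k\sigma_k$$
is small.

The last term is divergence free, and $\bar M(\bar P)$ has the same divergence as $M(F+\nabla U)$. Testing with $U-\tilde U\in H^1_0(O)^m$ shows that $\nabla(U-\tilde U)$ is small. We conclude by Poincaré's inequality and the bound $\|\tilde U-\bar U\|_{B_{r/2}(x)}\lesssim\rho$. ∎

### 3.3 Convergence rate at small scales

The next argument is an iteration in the manner of [14, 12]. It uses regularity only for the *linearized* homogenized system, so it applies to systems.

**Proposition 7 (Propagation to small scales).** *Let $x\in\overline\Omega$ and $r_0\le r_1\lesssim L$, with $r_0$ large. Assume that $M$ matches $\bar M$ on $B_\rho(y)$ whenever $r_0\le\rho^2\le r_1$ and $B_{2\rho}(y)\subset\Omega\cap B_{r_1}(x)$. There is $\beta'>0$ such that the following holds for all $r\in[r_0,r_1]$.*

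*(a) Let $U$ solve (7) on $B_{r_1}(x)$, with $E(U;x,r_1)\lesssim r_1^{-\beta''}$ for some $\beta''\in(0,\beta']$. Then $E(U;x,r)\lesssim r^{-\beta''}$.*

*(b) Let $M=b$ be linear, let $B_{r_1}(x)\subset\Omega$, and let $\nabla\cdot b\nabla V=\nabla\cdot G$ in this ball. Fix $\delta>0$, with $r_0$ large depending on $\delta$. Then*
$$\|\nabla V\|_{B_{r/2}(x)}\lesssim(r_1/r)^\delta\Big(E(V;x,r_1)+\sup_{r_0\le t\le r_1}\|G\|_{B_t(x)}\Big).$$

*Proof.* All balls are centered at $x$. Let $U$ solve (7) with $E(r):=E(U;x,r)\le1$. We claim that for $\theta\le1/8$,
$$E(\theta r)\le C_0E(r)+C_\theta\big(r^{-\beta'}+E(r)^{1+\beta'}\big), \tag{11}$$
where $C_0$ does not depend on $\theta$.

Let $\bar U$ be given by Proposition 6, and reduce $\beta'$ so that $\beta'\le\min(\gamma_1,q/2-1)$. The function $\bar U$ solves a homogeneous linear system. By Meyers' estimate,
$$\|\nabla\bar U\|_{q,B_{r/4}}\lesssim\bar E:=E(r)+r^{-\beta'}.$$
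Let $h\in\bar U+H^1_0(\Omega\cap B_{r/4})^m$ solve $\nabla\cdot D\bar M(F)\nabla h=0$. We have
$$|\bar M(F+\nabla\bar U)-\bar M(F)-D\bar M(F)\nabla\bar U|\lesssim|\nabla\bar U|^{1+\beta'},$$
so that $\|\nabla(\bar U-h)\|_{B_{r/4}}\lesssim\bar E^{1+\beta'}$. Lemma A.2 gives $\sup_{B_{r/8}}|\nabla h|\lesssim\bar E$. Writing $U=h+(\bar U-h)+(U-\bar U)$ proves (11).

(a) Choose $\theta$ with $C_0+1\le\theta^{-\beta''}/2$. Then choose $K'\ge2C_\theta$ with $E(r_1)\le K'r_1^{-\beta''}$. Suppose that $E(r)\le K'r^{-\beta''}$ for some $r\ge r_0$. Since $r_0$ is large, $E(r)\le1$ and $C_\theta E(r)^{\beta'}\le1$. Hence (11) gives $E(\theta r)\le K'(\theta r)^{-\beta''}$. This proves (a) at the radii $\theta^jr_1$, and intermediate radii cost a constant.

(b) Choose $\theta$ with $C_0+2\le\theta^{-\delta}$. A solution of the homogeneous system solves (7) with $F=0$. By linearity we may normalize it so that $E(r)$ is a small constant depending on $\theta$. Then (11) gives $E(\theta r)\le\theta^{-\delta}E(r)$ for $r\ge r_0$.

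Apply this to $V-V_1$, where $V_1\in H^1_0(B_r)^m$ has the right-hand side $\nabla\cdot G$. We obtain
$$E(V;x,\theta r)\le\theta^{-\delta}E(V;x,r)+C\|G\|_{B_r}.$$
Iteration and Caccioppoli's inequality give (b). ∎

We now apply these estimates. Fix $\delta\in(0,1/20]$ and set $\ell:=L^\delta$. Constants may depend on $\delta$, but **the exponents denoted by $\alpha$ and $\beta$ never do**. The fields
$$P_0:=(\nabla u_0)(\cdot/L),\qquad\bar a:=DA^{hom}(P_0)$$
are slow. Given an admissible $M$ and a slow $F$, define $U,w\in H^1_0(D_L)^m$, extended by zero, by
$$\begin{aligned}\nabla\cdot M(P)&=\nabla\cdot A^{hom}(P_0),&P&:=P_0+\nabla U,\\ \nabla\cdot a^TP^*&=\nabla\cdot\bar a^TF,&P^*&:=F+\nabla w,\qquad a:=DM(P).\end{aligned} \tag{12}$$
For $M=A$, the first line is (1) after rescaling.

Let $Q\subset D_L$ be a lattice cube of side $R\in[\sqrt L/2,\sqrt L]$. Let $\xi_Q$ and $e_Q$ be the values of $P_0$ and $F$ at its center, and set
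$$P_Q:=\xi_Q+\nabla\phi_{\xi_Q},\qquad P_Q^*:=e_Q+\nabla\psi^*_{\xi_Q,e_Q}.$$
We denote by $M^Q$ the periodic extension of $M|_Q$.

**Proposition 8 (Local two-scale expansion).** *There is $\beta>0$ with the following property. If $M$ is $(\ell,L)$-regular and $M^Q$ is $(\ell,R)$-regular, then for every $z\in\mathbb Z^d$,*
$$\int_{K_z\cap D_L}\big(|P|^2+|P^*|^2\big)+\int_{K_z\cap Q}\big(|P_Q|^2+|P_Q^*|^2\big)\lesssim\ell^{4d}. \tag{13}$$
*If moreover $B_{L^{1/4}}(z)\subset Q$, then*
$$\int_{K_z}\big(|P-P_Q|^2+|P^*-P_Q^*|^2\big)\lesssim\ell^{4d+4}L^{-2\beta}. \tag{14}$$

*Proof.* The exponent $\beta\le\kappa$ is reduced finitely many times. We write $\phi,\psi^*$ for the two cell correctors and $u:=Lu_0(\cdot/L)+U$.

*Step 1: the sample.* Let $x\in\overline{D_L}$ and $r_1:=4L\operatorname{diam}D$. The energy estimate gives $E(U;x,r_1)\lesssim1$. At this radius, $O=D_L$ and $\bar U=0$ in Proposition 6. Lemma 5(a) and Propositions 6 and 7(a) thus give
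$$E(U;x,r)\lesssim r^{-\beta}\qquad\text{for }\ell^2\le r\le r_1. \tag{15}$$
Let $B_{2\rho}(y)\subset D_L$ with $\ell^2\le\rho\lesssim\sqrt L$. On this ball $P_0$ oscillates by $O(\rho^{-\kappa})$. By (15), Lemma 5(b) applies with $p_1=p_2=u$, $\xi=P_0(y)$ and $G_i=A^{hom}(P_0)-A^{hom}(\xi)$. Hence $a^T$ matches $\bar a^T$ on $B_\rho(y)$.

The second line of (12) has the form (7). The argument used for $U$ therefore gives
$$E(w;x,r)\lesssim r^{-\beta}\qquad\text{for }\ell^4\le r\le r_1. \tag{16}$$

*Step 2: the cell.* Extend $\phi$ and $\psi^*$ periodically. By the regularity of $M$ and Lemma 4, $E(\phi;x,R)+E(\psi^*;x,R)\lesssim R^{-\beta}$ for all $x$. Starting from the radius $R$, repeat Step 1 with $\Omega=\mathbb R^d$, the law $M^Q$, and $R$ in place of $L$. For all $x$,
$$E(\phi;x,r)\lesssim r^{-\beta}\ \ (\ell^2\le r\le R),\qquad E(\psi^*;x,r)\lesssim r^{-\beta}\ \ (\ell^4\le r\le R). \tag{17}$$
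Estimate (13) follows from (15)–(17) and Caccioppoli's inequality at the radius $\ell^4$.

*Step 3: comparison of the solutions.* Now let $r_1:=L^{1/4}$ and $B_{r_1}(z)\subset Q$. Slow fields oscillate by $O(L^{-\kappa/2})$ on $Q$. The function $V:=u-\xi_Qx-\phi$ satisfies
$$\nabla\cdot b\nabla V=\nabla\cdot\big(A^{hom}(P_0)-A^{hom}(\xi_Q)\big)\ \text{ in }Q,\qquad b:=DM[P_Q,P].$$
By (15), (17) and Lemma 5(b), $b$ matches $DA^{hom}(\xi_Q)$ on $B_\rho(y)$ whenever $\rho\ge\ell^2$ and $B_{2\rho}(y)\subset B_{r_1}(z)$. Also $E(V;z,r_1)\lesssim r_1^{-\beta}$. After reducing $\beta$, Proposition 7(b) gives
$$\|P-P_Q\|_{B_{r/2}(z)}\lesssim\ell L^{-\beta}\qquad\text{for }\ell^4\le r\le r_1. \tag{18}$$

*Step 4: comparison of the adjoint solutions.* In $Q$, the function $V^*:=w-\psi^*$ solves $\nabla\cdot a^T\nabla V^*=\nabla\cdot G$ with
$$G:=\big(\bar a^TF-DA^{hom}(\xi_Q)^Te_Q\big)-a^T(F-e_Q)-(a-a_{\xi_Q})^TP_Q^* .$$
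Let $\ell^4\le t\le r_1/2$. By (17) and Meyers' estimate, $\|P_Q^*\|_{q,B_t(z)}\lesssim1$. Hence (3) and (18) give $\|G\|_{B_t(z)}\lesssim\ell L^{-\beta}$, with a smaller $\beta$. By (16) and (17), we may also assume that $E(V^*;z,r_1/2)\lesssim L^{-\beta}$.

Proposition 7(b) gives $\|\nabla V^*\|_{B_{\ell^4/2}(z)}\lesssim\ell^2L^{-\beta}$. Since $P^*-P^*_Q=F-e_Q+\nabla V^*$, this bound and (18) prove (14). ∎

## 4 Asymptotic expansion of the fluctuations

### 4.1 Main result

We return to macroscopic variables and set $a^{hom}(x):=DA^{hom}(\nabla u_0(x))$.

**Definition 5 (Nonlinear commutator).**
$$\Xi_\varepsilon:=A(\cdot/\varepsilon,\nabla u_\varepsilon)-A^{hom}(\nabla u_0)-a^{hom}(\nabla u_\varepsilon-\nabla u_0).$$

For linear laws this is the commutator of [7]. By (1), it satisfies the exact identity
$$-\nabla\cdot a^{hom}\nabla(u_\varepsilon-u_0)=\nabla\cdot\Xi_\varepsilon .$$
For $g\in L^\infty(D)^m$, let $v_g\in H^1_0(D)^m$ solve $-\nabla\cdot(a^{hom})^T\nabla v_g=g$. We obtain the analogue of the Lippmann–Schwinger equation of [9]:
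$$\int_Dg\cdot(u_\varepsilon-u_0)=-\int_D\nabla v_g\cdot\Xi_\varepsilon. \tag{19}$$

For a lattice cube $Q$, let $A_Q(\xi):=\langle J_\xi\rangle_Q$ be the apparent law of the sample $A|_Q$. Fix an integer $R\in[\frac12\varepsilon^{-1/2},\varepsilon^{-1/2}]$. Let $\mathcal Q$ be the family of cubes $(R+2)j+[0,R)^d$, $j\in\mathbb Z^d$, that lie in $\varepsilon^{-1}D$. Let $x_Q$ be the center of $\varepsilon Q$. By Hypothesis 1, the maps $(A_Q)_{Q\in\mathcal Q}$ are independent.

**Theorem 9 (Fluctuations of the commutator).** *Assume Hypotheses 1 and 2, and let $\kappa\in(0,1)$. There is $\beta>0$ such that the following holds for all $\varepsilon\le1$ and all $F:D\to\mathbb M$ with $\|F\|_{C^{0,\kappa}}\le1$.*

*(a) (Pathwise expansion.) The random variables*
$$X_\varepsilon(F):=\varepsilon^{-d/2}\int_DF\cdot(\Xi_\varepsilon-\mathbb E\Xi_\varepsilon),$$
$$Y_\varepsilon(F):=\varepsilon^{d/2}R^d\sum_{Q\in\mathcal Q}F(x_Q)\cdot(A_Q-\mathbb EA_Q)(\nabla u_0(x_Q))$$
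*satisfy $\mathbb E\big[|X_\varepsilon(F)-Y_\varepsilon(F)|^2\big]^{1/2}\lesssim\varepsilon^\beta$.*

*(b) (Covariance.) The tensors $\Gamma_n(\xi):=n^d\operatorname{Cov}\big(A_{[0,n)^d}(\xi)\big)$ converge to a limit $\Gamma(\xi)$ at the rate $n^{-\beta}$, locally uniformly in $\xi$. The limit is locally Hölder continuous.*

*(c) (Normal approximation.) Set $\Sigma(F)^2:=\int_DF\cdot\Gamma(\nabla u_0)F$, and let $W_1$ be the Wasserstein distance. Then*
$$\big|\operatorname{Var}X_\varepsilon(F)-\Sigma(F)^2\big|+W_1\big(X_\varepsilon(F),\mathcal N(0,\Sigma(F)^2)\big)\lesssim\varepsilon^\beta .$$

**Corollary 10 (Scaling limit of the solution).** *For every $s>d/2$, the field $\varepsilon^{-d/2}(u_\varepsilon-\mathbb Eu_\varepsilon)$, extended by zero, converges in law in $H^{-s}(\mathbb R^d)^m$ to the solution $Z$ of*
$$-\nabla\cdot DA^{hom}(\nabla u_0)\nabla Z=\nabla\cdot\big(\Gamma(\nabla u_0)^{1/2}\mathcal W\big)\ \text{ in }D,\qquad Z=0\ \text{ on }\partial D,$$
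*where $\mathcal W$ is an $\mathbb M$-valued white noise. This means that $Z(g)=-\mathcal W\big(\Gamma(\nabla u_0)^{1/2}\nabla v_g\big)$.*

*Proof.* Schauder theory gives $\|\nabla v_g\|_{C^{0,\kappa}}\lesssim\|g\|_{L^\infty}$ for $\kappa=\gamma_0\gamma_1$. By (19), the field tested against $g$ equals $-X_\varepsilon(\nabla v_g)$. Theorem 9(c) and linearity in $g$ give the convergence of the finite-dimensional laws.

The variances are $O(\|g\|_{L^\infty}^2)$. Expanding in Fourier series on a large torus containing $D$, we find that the field is bounded in mean square in $H^{-s'}$ for every $s'>d/2$. Tightness follows by compact embedding. ∎

### 4.2 Representation formula for the sensitivity

We use the notation (12), with $F(\cdot/L)$ again denoted by $F$. For an admissible $M$, set
$$I(M):=\int_{D_L}F\cdot(M(P)-\bar aP),\qquad S_Q(M):=\int_Qe_Q\cdot M(P_Q).$$
Then $X_\varepsilon(F)$ and $Y_\varepsilon(F)$ are the centered versions of $L^{-d/2}I(A)$ and $L^{-d/2}\sum_QS_Q(A)$.

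**Lemma 11 (Representation formula).** *Let $A'$ be obtained from $A$ by changing $\omega_z$. Let the superscript $t$ refer to the admissible law $A^t:=A+t(A'-A)$. Then*
$$\delta_zI=\int_0^1\!\!\int_{K_z\cap D_L}P^{*,t}\cdot(A'-A)(P^t)\,dx\,dt,\qquad\delta_zS_Q=\int_0^1\!\!\int_{K_z\cap Q}P_Q^{*,t}\cdot(A'-A)(P_Q^t)\,dx\,dt .$$

*Proof.* By monotonicity, $t\mapsto P^t$ is Lipschitz in $L^2$, so $t\mapsto I(A^t)$ is Lipschitz. Put $V:=U^{t+h}-U^t$ and $b:=DA^{t+h}[P^t,P^{t+h}]$. The increment of the flux is
$$H:=b\nabla V+h(A'-A)(P^t),$$
and it is divergence free. Let $w_h\in H^1_0(D_L)^m$ solve $\nabla\cdot b^T(F+\nabla w_h)=\nabla\cdot\bar a^TF$. Then
$$I(A^{t+h})-I(A^t)=\int_{D_L}\big((F+\nabla w_h)\cdot H-\bar a^TF\cdot\nabla V\big)=h\int_{D_L}(F+\nabla w_h)\cdot(A'-A)(P^t).$$
As $h\to0$, the field $b$ stays bounded and converges in measure to $DA^t(P^t)$. Hence $w_h\to w^t$ in $H^1$. Dividing by $h$ and integrating in $t$ gives the first formula. The same computation on the torus $Q$, with $F=e_Q$ and without the term in $\bar a$, gives the second. ∎

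### 4.3 Proof of Theorem 9

We may assume that $\kappa\le\gamma_0\gamma_1$ and that $L$ is large.

*Step 1: a good event.* We claim that there is an event $\mathcal G$ with
$$\mathbb P(\mathcal G^c)\lesssim L^Ce^{-\ell^\alpha}$$
on which, for all $z$, $\omega'_z$ and $t$, the law $A^t$ is $(\ell,L)$-regular and every $(A^t)^Q$, $Q\in\mathcal Q$, is $(\ell,R)$-regular.

On a cube $Q'$ of side $n$, the law $A^t$ differs from $A$ on a fraction $O(1/n)$. Let $\tilde A^Q$ be the law built from the periodic extension of $(\omega_y)_{y\in Q}$. If $n\le R^{3/4}$, then $(A^t)^Q$ differs from $\tilde A^Q$ on a fraction $O(1/n)$ of $Q'$. Moreover $\tilde A^Q|_{Q'}$ has the same distribution as $A|_{Q'}$.

Let $\mathcal G$ be the event that the cell errors of $A$ and of every $\tilde A^Q$ are at most $Cn^{-2\alpha}|\xi|$, for all the corresponding cubes of Definition 3 and all $\xi$ in a $1/n$-net of $\{|\xi|\le n^d\}$. There are at most $L^C$ such conditions, so (6) gives the probability bound.

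On $\mathcal G$, Lemma 2 bounds all the required cell errors by $Cn^{-2\alpha}(1+|\xi|)$. This is at most $n^{-\alpha}(1+|\xi|)$ for $n\ge\ell$, which proves the claim.

*Step 2: proof of (a).* Let $T:=I(A)-\sum_QS_Q(A)$. Only the $O(L^d)$ sites with $K_z\cap D_L\ne\emptyset$ affect $T$. Call such a site *interior* if $B_{L^{1/4}}(z)\subset Q$ for some $Q\in\mathcal Q$. The other sites lie in layers along $\partial D_L$ and along the faces of the cubes. Their number is
$$O\big(L^d(R/L+L^{1/4}/R)\big)=O(L^{d-1/4}).$$
The map $A'-A$ is Lipschitz in $\xi$ and vanishes at $\xi=0$. On $\mathcal G$, Lemma 11, Proposition 8 and the Cauchy–Schwarz inequality therefore give
$$|\delta_zI|+|\delta_zS_Q|\lesssim\ell^{4d}\ \text{ for all }z,\qquad|\delta_zT|\lesssim\ell^{4d+2}L^{-\beta}\ \text{ for interior }z. \tag{20}$$
Each site affects at most one $S_Q$. Outside $\mathcal G$ we use the deterministic bound $|T|\lesssim L^d$. By Proposition 1(b),
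$$L^{-d}\operatorname{Var}T\lesssim\ell^{8d+4}\big(L^{-2\beta}+L^{-1/4}\big)+L^Ce^{-\ell^\alpha}.$$
Recall that $\ell=L^\delta$ and that $\beta$ does not depend on $\delta$. Choosing $\delta$ small proves (a).

*Step 3: proof of (b).* Let $|e|=1$, let $\xi$ lie in a bounded set, and put $v_n:=(e\cdot\Gamma_n(\xi)e)^{1/2}$. Let $n\le n'\le2n$. Apply (a) in the unit ball, with $u_0=\xi x$, $F=e$ and $L=(n')^2$. Both $R=n$ and $R=n'$ are allowed, and $X_\varepsilon(F)$ does not depend on $R$. By independence,
$$\operatorname{Var}Y_\varepsilon(F)=\big(|D|+O(1/R)\big)\,v_R^2 .$$
Hence $|v_n-v_{n'}|\lesssim n^{-\beta}(1+v_n)$. Iterating over dyadic scales shows that $v_n$ is bounded and converges to a limit $v$ at the rate $n^{-\beta}$. Polarization in $e$ gives $\Gamma$.

By Lemma 2(b), $|v_n(\xi)-v_n(\eta)|\lesssim n^{d/2}|\xi-\eta|$. Thus
$$|v(\xi)-v(\eta)|\lesssim n^{d/2}|\xi-\eta|+n^{-\beta}\qquad\text{for all }n,$$
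and optimizing in $n$ gives the Hölder continuity.

*Step 4: proof of (c).* Write $Y_\varepsilon(F)=\sum_QY_Q$, where $Y_Q:=L^{-d/2}(S_Q-\mathbb ES_Q)$. Its variance is the Riemann sum
$$\Sigma_\varepsilon^2=\sum_Q(\varepsilon R)^dF(x_Q)\cdot\Gamma_R(\nabla u_0(x_Q))F(x_Q).$$
By (b), $\Sigma_\varepsilon^2=\Sigma(F)^2+O(\varepsilon^\beta)$ after reducing $\beta$. Together with (a), this proves the variance estimate.

By (20) and Proposition 1(b) with $p=3$,
$$\mu:=\sum_Q\mathbb E|Y_Q|^3\lesssim(L/R)^d(R/L)^{3d/2}\ell^{12d}\lesssim L^{-d/4}\ell^{12d}.$$
This is a negative power of $L$ when $\delta<1/48$. The $L^1$ Berry–Esseen theorem for independent centered variables [21, Chapter 4] states that
$$W_1\big(Y_\varepsilon(F),\mathcal N(0,\Sigma_\varepsilon^2)\big)\le C\mu/\Sigma_\varepsilon^2 .$$
This distance is also at most $2\Sigma_\varepsilon$, so it is $O(\mu^{1/3})$ in all cases. Finally, $W_1(\mathcal N(0,\Sigma_\varepsilon^2),\mathcal N(0,\Sigma(F)^2))\le|\Sigma_\varepsilon-\Sigma(F)|$. Combining these bounds with (a) proves (c). ∎

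## 5 Illustration on a two-phase composite

Let $A_0,A_1$ be admissible laws that do not depend on $x$, for instance $A_i(\xi)=c_i\xi+\xi/\sqrt{1+|\xi|^2}$ with $c_i>0$. Give each unit cube the law $A_1$ with probability $p$, and $A_0$ otherwise, independently. Let $\Gamma^p$ be the resulting covariance.

If $N$ is the number of cells of type $1$ in $Q=[0,n)^d$, then
$$\Big|\frac{d}{dp}\mathbb E[e\cdot A_Q(\xi)]\Big|=\frac{|\operatorname{Cov}(e\cdot A_Q(\xi),N)|}{p(1-p)}\le\Big(\frac{e\cdot\Gamma^p_n(\xi)e}{p(1-p)}\Big)^{1/2}.$$
Integrate over $p\in(0,1)$ and let $n\to\infty$. The convergence in Theorem 9(b) is uniform in $p$, so
$$\sup_{0<p<1}e\cdot\Gamma^p(\xi)e\ \ge\ \pi^{-2}\,\big|e\cdot(A_1(\xi)-A_0(\xi))\big|^2 .$$
Whenever the two phases differ at $\xi$, the limiting noise is therefore nonzero for some volume fraction. In particular, the order $\varepsilon^{d/2}$ of the fluctuations is sharp.

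## Appendix A Regularity for linear systems

Let $O$ be $\mathbb R^d$, $D_L$, or the intersection of one of these sets with a ball. In each case $|B_t(y)\setminus O|\gtrsim t^d$ for all $y\in\partial O$ and $t>0$.

**Lemma A.1 (Caccioppoli and Meyers estimates).** *There is $q>2$, with $d(1/2-1/q)<1$, such that the following holds for $p\in\{2,q\}$ and every elliptic $b$.*

*(a) Let $U\in H^1(B_r(x))^m$ vanish outside $O$ and solve $\nabla\cdot b\nabla U=\nabla\cdot G$ in $O\cap B_r(x)$, with zero Dirichlet data on $\partial O\cap B_r(x)$. With $G$ extended by zero,*
$$\|\nabla U\|_{p,B_{r/2}(x)}\lesssim E(U;x,r)+\|G\|_{p,B_r(x)} .$$

*(b) If $U$ solves this system in $H^1_0(O)^m$ with $O$ bounded, or on a torus, then $\|\nabla U\|_{L^p}\lesssim\|G\|_{L^p}$.*

*Proof.* Let $p=2$. If $B_{3r/4}(x)\subset O$, then (a) is the interior Caccioppoli inequality. Otherwise $U$ vanishes on a fixed fraction of $B_r(x)$, so that $r^{-1}\|U\|_{B_r(x)}\lesssim E(U;x,r)$. We then test the system with $U$ times the square of a cutoff.

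Combined with the Sobolev–Poincaré inequality, this gives a reverse Hölder inequality for $\nabla U$ on all smaller balls. Gehring's lemma [22, Chapter 6] gives (a) for $p=q$. Part (b) follows from (a) on a large ball and the energy estimate. ∎

The last statement is the classical Schauder estimate for systems, in the interior and at the boundary, after rescaling [22, Chapter 5].

**Lemma A.2 (Lipschitz estimate).** *Let $\Omega$ be $D_L$ or $\mathbb R^d$, and let $r\lesssim L$. Let $b$ be elliptic, with $|b(y)-b(y')|\lesssim(|y-y'|/L)^{\kappa'}$ for some $\kappa'>0$. If $h\in H^1(B_r(x))^m$ vanishes outside $\Omega$ and $\nabla\cdot b\nabla h=0$ in $\Omega\cap B_r(x)$, then*
$$\sup_{B_{r/2}(x)}|\nabla h|\lesssim\|\nabla h\|_{B_r(x)} .$$
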